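# Exact Heterotic Domain Walls from Calabi-Yau Manifolds with Flux

Claude

*Autonomous unpublished manuscript*

**Abstract.** NS flux on a Calabi-Yau manifold is expected to be compatible with heterotic supersymmetry when four-dimensional space-time is a domain wall. So far, this expectation has rested on flow equations for the moduli. We show that, for non-zero Euler number, a wall with flux and Calabi-Yau slices solves the 10-dimensional equations only if its complex structure is frozen at an attractor point. We then prove that the massive modes remove this obstruction. For any Calabi-Yau manifold and any flux, every regular attractor trajectory lifts, at large radius $L$, to an exact half-BPS solution which differs from the Calabi-Yau wall by relative terms of order $L^{-4}$. Trajectories which end on a smooth attractor point lead to solutions with a complete end, along which $e^\phi\sim y^{2/3}$. With the standard embedding, the solutions also satisfy the anomaly condition.

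## 1 Introduction

Calabi-Yau compactifications of the heterotic string [1] have been a basis for particle physics model building for four decades. Their weak point is moduli stabilisation. NS flux generates a superpotential for the complex structure moduli but, for a maximally symmetric space-time, it is incompatible with a Calabi-Yau internal space [2, 3].

Domain walls offer a way around this problem. Walls supported by NS flux were described as smeared five-branes in ref. [4] and were studied in the heterotic theory in refs. [5, 6]. Klaput, Lukas and Svanes [7] argued that any harmonic flux on any Calabi-Yau manifold gives a 10-dimensional solution of this kind, at lowest order in $\alpha'$. They expand the fields in harmonic forms and integrate the resulting ordinary differential equations. However, harmonic forms change as the metric moves, while the Bianchi identity requires the flux to stay fixed. Such an expansion therefore only tests the equations in cohomology. De la Ossa, Larfors and Svanes [8] subsequently derived conditions for the slices to remain Calabi-Yau and found, to first order in the transverse coordinate, that torsion is generated otherwise. This leaves open whether any exact solution stays close to the flow of the moduli.

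The purpose of this paper is to settle this question. We prove two results.

- If the Euler number is non-zero, the slices can all be Calabi-Yau only when the complex structure does not move (Theorem 1). For a given flux, this confines the Ansatz of ref. [7] to isolated points in complex structure moduli space.
- If the slices may acquire a small torsion, exact solutions exist at large radius for every Calabi-Yau manifold and every flux (Theorem 2). They follow the moduli over any compact part of their trajectory, and out to infinite distance from the wall if the trajectory ends on a smooth attractor point.

Along the way, we correct one of the flow equations of ref. [7], which changes the asymptotic behaviour found there.

The recent existence theorems for the heterotic $G_2$ system concern different situations. Clarke, Garcia-Fernandez, Moreno and Tipler [9] perturb a fixed compact $G_2$ manifold, while the non-compact solutions of refs. [10, 11] have cohomogeneity one. Here, there is no continuous symmetry, the length of the seven-manifold diverges relative to the size of its slices, and the moduli travel a finite distance. Our proof starts from the superpotential functional of ref. [12], which we put into a Hamiltonian form analogous to Hitchin's [13]. As in Kuranishi's method, and as in ref. [9], we solve a relaxed system first and recover the remaining equations from an identity.

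In section 2 we derive the flow equations and the no-go theorem. Section 3 presents the exact solutions and their asymptotics, section 4 gives the four-dimensional interpretation, and section 5 concludes. The appendices contain the existence proof.

## 2 Calabi-Yau slices and flux

We first ask what the 10-dimensional equations imply, point by point, for a wall with Calabi-Yau slices. Throughout, $X$ is a compact Calabi-Yau three-fold with holonomy $SU(3)$, so that $b_1(X)=h^{2,0}(X)=0$.

### 2.1 Basic equations

Space-time is $\mathbb R^{1,2}\times Y$, where $Y=I\times X$ for an interval $I$. The Killing spinor equations are equivalent to the existence of a $G_2$ structure $\varphi$ on $Y$, with $\psi=*_7\varphi$, such that [3, 8, 14]

$$
d_7(e^{-2\phi}\psi)=0,\qquad d_7(e^{-2\phi}\varphi)=-e^{-2\phi}*_7H,\qquad H\wedge\psi=0 . \tag{2.1}
$$

At lowest order in $\alpha'$ the Bianchi identity is

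$$
d_7H=0 . \tag{2.2}
$$

Together, these conditions imply the equations of motion [8, 15]. By an exact solution we mean a solution of eqs. (2.1) and (2.2).

Let $t$ be a coordinate on $I$, with derivative denoted by a dot, and let $d$ and $*$ refer to $X$. Any configuration can be written as

$$
\begin{aligned}
\varphi&=\Omega_-+dt\wedge(NJ+\iota_v\Omega_-),\\
\psi&=\tfrac12J^2+dt\wedge(N\Omega_++\tfrac12\iota_vJ^2),\\
H&=h+dt\wedge S .
\end{aligned}\tag{2.3}
$$

Here $N$ is the lapse, $v$ is the shift and $(J,\Omega=\Omega_++i\Omega_-)$ is the $SU(3)$ structure of the slices, with $\Omega_+\wedge\Omega_-=\frac23J^3$ and $*\Omega=-i\Omega$.

### 2.2 Flow equations

Suppose that $dJ=d\Omega=0$ on every slice, and choose coordinates with $v=0$. The first equation (2.1) gives $d\phi=0$ and

$$
J\wedge(\dot J-\dot\phi J)=dN\wedge\Omega_+ .
$$

With the vector field $U$ defined by $\iota_UJ=dN$, this means $\dot J=\dot\phi J-\iota_U\Omega_+$. Since $\dot J$ is closed, $U$ preserves $\Omega_+$ as well as $J$. It is therefore a Killing vector and must vanish. Hence $N$ depends on $t$ only. We can pass to the proper distance $y$, whose derivative we denote by a prime.

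The second equation (2.1) now gives $S=0$, and the system reduces to

$$
J'=\phi'J,\qquad \Omega_-'=2\phi'\Omega_-+*H,\qquad H\wedge\Omega_+=0 . \tag{2.4}
$$

Given the first of these, the algebraic conditions on an $SU(3)$ structure imply

$$
\Omega'=(\tfrac32\phi'+i\vartheta)\,\Omega+\Xi ,
$$

where $\vartheta$ is a real function and $\Xi=\Xi_++i\Xi_-$ is a primitive $(2,1)$-form, so that $*\Xi=i\Xi$. The other two equations are then equivalent to

$$
\vartheta=0,\qquad H=-\tfrac12\phi'\Omega_+-\Xi_+ . \tag{2.5}
$$

In turn, these are equivalent to $H\wedge\Omega_+=0$ together with

$$
\Omega_+'=\phi'\Omega_+-H . \tag{2.6}
$$

Eq. (3.8) of ref. [7] has $2\phi'$ in place of $\phi'$. That version is obtained by commuting $*$ with $\partial_y$, which fails for $\Xi\neq0$, and it is incompatible with the normalisation of $\Omega$ unless $\phi'=0$.

It is convenient to define

$$
J_0=e^{-\phi}J,\qquad \Theta=e^{-\phi}\Omega,\qquad dy=e^{\phi}dz .
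$$

The Killing spinor equations, along with the normalisation, become

$$
\partial_zJ_0=0,\qquad \partial_z\Theta_+=-H,\qquad H\wedge\Theta_+=0,\qquad \Theta_+\wedge\Theta_-=\tfrac23e^{\phi}J_0^3 . \tag{2.7}
$$

The Bianchi identity has not been used so far. It adds the conditions $dH=0$ and $\partial_zH=0$.

### 2.3 A no-go theorem

With the Bianchi identity, $\Theta_+$ is linear in $z$ at each point of $X$, while its volume form remains a constant multiple of $J_0^3$ on each slice. This is very restrictive.

**Theorem 1.** *Let $\chi(X)\neq0$. If an exact solution has $dJ=d\Omega=0$ on all slices in an interval, then on this interval the complex structure is constant and $H$ is a multiple of $\Omega_+$.*

*Proof.* Choose any slice and shift $z$ and $\phi$ so that both vanish on it. In terms of the forms on this slice,

$$
\Theta_+(z)=\big(1+\tfrac12\phi'(0)z\big)\Omega_++z\,\Xi_+ . \tag{2.8}
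$$

We have to show that $\Xi=0$.

A primitive $(2,1)$-form corresponds to a complex symmetric matrix. At each point we can therefore find a unitary coframe with

$$
\Omega=\theta^1\theta^2\theta^3,\qquad 
\Xi=\mu_1\bar\theta^1\theta^2\theta^3+\mu_2\theta^1\bar\theta^2\theta^3+\mu_3\theta^1\theta^2\bar\theta^3 .
$$

We write $m_i=|\mu_i|$ and order these as $m_1\ge m_2\ge m_3$.

Consider Hitchin's quartic invariant $\lambda$ of a real three-form [16]. For the real part of a complex volume form $\Theta$, it is a fixed negative multiple of $(\Theta_+\wedge\Theta_-)^2$. A form with $\lambda>0$ is the sum of two real decomposable forms with complementary kernels, and these are unique up to order.

The forms above lie in a subspace $\mathbb C^2\otimes\mathbb C^2\otimes\mathbb C^2$, whose factors are spanned by $\theta^i,\bar\theta^i$. On this subspace $\lambda$ is a quartic invariant of $SL(2)^3$ and hence a multiple of Cayley's hyperdeterminant. For real $s$ this gives

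$$
P(s):=\frac{\lambda(s\Omega_++\Xi_+)}{\lambda(\Omega_+)}=s^4-2q\,s^2+8R\,s+D , \tag{2.9}
$$

where

$$
q=\sum_im_i^2,\qquad R={\rm Re}(\mu_1\mu_2\mu_3),\qquad D=\sum_im_i^4-2\sum_{i<j}m_i^2m_j^2 .
$$

Eqs. (2.7) and (2.8) imply $z^4P\big(z^{-1}+\frac12\phi'(0)\big)=e^{2\phi(z)}$ for an interval of $z$. The right-hand side is constant on $X$, and so $q$, $R$ and $D$ are constant on $X$. Assume that $q>0$. There are two cases.

If $D\le0$, choose a small $s\ne0$ with $Rs\le0$. Then $P(s)<0$, so $s\Omega_++\Xi_+$ has $\lambda>0$ everywhere. On a finite cover of $X$, the tangent bundle splits into two oriented bundles of rank three. The Euler class of a bundle of odd rank is torsion, and therefore $\chi(X)=0$.

If $D>0$, then $m_1>m_2$ everywhere, because $m_1=m_2$ would give $D=m_3^2(m_3^2-4m_1^2)\le0$. The symmetric tensor ${\rm Re}\sum_i\mu_i\,\bar\theta^i\otimes\bar\theta^i$ is globally defined, being the metric variation associated to $\Xi$ up to a factor. Its eigenvalues are $\pm m_i$, so the largest one is simple. The corresponding eigenspaces form a line field, and again $\chi(X)=0$.

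Both cases contradict the hypothesis. Hence $q=0$, and the claim follows from eq. (2.5). ∎

For non-zero flux, the surviving solutions are $\Theta=z\Theta_*$ and $H=-{\rm Re}\,\Theta_*$, with a fixed holomorphic three-form $\Theta_*$. The flux is then of type $(3,0)+(0,3)$, which is the definition of an attractor point [17].

## 3 Exact domain walls with flux

A wall along which the complex structure moves must, for $\chi(X)\ne0$, leave the space of Calabi-Yau structures. We now show that it only needs to leave by a small amount.

### 3.1 Trajectories in moduli space

Fix a non-zero class $\Gamma\in H^3(X,\mathbb R)$ and a Kähler class $[J_0]$ of volume $V_0$. In cohomology, eqs. (2.7) with $[H]=\Gamma$ integrate to

$$
[\Theta_+(z)]=\gamma-z\Gamma,\qquad \int_X\gamma\wedge\Gamma=0,\qquad 
e^{\phi}=\ell^2:=\frac1{4V_0}\int_X\Theta_+\wedge\Theta_- . \tag{3.1}
$$

This is the integrated attractor flow of a BPS black hole with charge $\Gamma$ [17]. The link between flux domain walls and attractor equations is known from four-dimensional supergravity [18].

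A *regular trajectory* is a smooth family of complex structures on $X$ with holomorphic volume forms $\Theta(z)$, $z\in I$, which obeys eq. (3.1) and along which $[J_0]$ is Kähler. We allow two types.

1. The interval $I$ is compact. In this case we set $x=z$.
2. The interval is $I=[z_0,\infty)$ with $z_0>0$, and the family $\Theta/z$ extends smoothly in $x=1/z$ to a Calabi-Yau structure $\Theta_*$ at $x=0$, for which $[J_0]$ is still Kähler.

In both cases $x$ ranges over a compact interval $\bar I$.

Recall that $[\Theta_+]\in H^3(X,\mathbb R)$ is a local coordinate on the moduli space of complex structures with a choice of holomorphic volume form [16]. Also, the Kähler condition on $[J_0]$ is open. Given any Calabi-Yau structure and any $\Gamma$, we can rotate the phase of $\Omega$ so that $\int\Gamma\wedge\Omega_+=0$. Hence a trajectory of the first type passes through every point of moduli space, for every flux.

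Trajectories of the second type also start at every point, for suitable integral fluxes. To see this, take a convex open cone around $[\Omega_+]$ on which the above coordinate is valid. Choose an integral class $-\Gamma$ with direction close to that of $[\Omega_+]$. A small phase rotation of $\Omega$ achieves $\int\Gamma\wedge\Omega_+=0$, since $\int\Omega_+\wedge{\rm Re}(e^{i\vartheta}\Omega)$ has a simple zero at $\vartheta=0$. The ray $[\Omega_+]-(z-1)\Gamma$, $z\geq1$, and its limiting direction both lie in the cone, as required.

### 3.2 Existence of solutions

Given a regular trajectory, set $\Omega_0=\Theta/\ell$ and let $J_0$ be the Ricci-flat Kähler form, with metric $g_0(z)$. Denote the harmonic representative of $\Gamma$ by $H_z$. In appendix A we show that, after a $z$-dependent diffeomorphism,

$$
\partial_zJ_0=0,\qquad \partial_z\Theta_+=-H_z,\qquad H_z\wedge\Theta_+=0 \tag{3.2}
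$$

hold pointwise.

We take the flux class to be $\epsilon\Gamma$, with $\epsilon$ small, and define

$$
dt=\frac{\ell}{\epsilon}\,dz,\qquad dy=\ell\,dt,\qquad \kappa=\frac{\epsilon}{\ell^2}. \tag{3.3}
$$

The function $\kappa$ measures the flux in units of the Kaluza-Klein scale. The Calabi-Yau wall is

$$
\varphi_\epsilon=\ell^3(dt\wedge J_0+\Omega_{0-}),\qquad e^{\phi_\epsilon}=\ell^2 . \tag{3.4}
$$

By section 2.2 it satisfies the Killing spinor equations with $H=\epsilon H_z$. In general, this form is not closed on $Y$. A closed form in the same class is

$$
H_\epsilon=\epsilon H_z+\ell^2\kappa^2\,dt\wedge\beta,\qquad d\beta=\ell\,\partial_zH_z , \tag{3.5}
$$

where $\beta$ is chosen to be co-exact. The extra term violates the Killing spinor equations at order $\kappa^2$. Our main result is that this error can be removed completely.

**Theorem 2.** *For every regular trajectory and every integer $k\ge3$ there are constants $\epsilon_0,C>0$ with the following property. For $0<\epsilon<\epsilon_0$, eqs. (2.1) and (2.2) have a solution $(\varphi,\phi,H)$ of class $C^k$ on all of $I\times X$, with $[H]=\epsilon\Gamma$ and*

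$$
\ell^{-3}|\nabla^j(\varphi-\varphi_\epsilon)|+|\nabla^j(\phi-\phi_\epsilon)|+\ell^{-2}|\nabla^j(H-\epsilon H_z)|\le C\kappa^2,\qquad j\le k . \tag{3.6}
$$

*Norms and derivatives refer to the metric $dt^2+g_0$.*

The proof is given in appendices B–D, and we outline it here. The equations form a constrained Hamiltonian system in $t$. Half of its massive modes grow exponentially and half decay, so the solution is not obtained by integrating from Calabi-Yau initial data. Instead, we integrate the two halves in opposite directions, which gives a bounded inverse on these modes. The inverse on the massless modes costs a factor $1/\kappa$. This loss is harmless, because $\beta$ has no harmonic part and the non-linear terms are of order $\kappa^4$.

The theorem has two immediate consequences.

*Quantised flux.* Eqs. (2.1) and (2.2) are invariant under $(\varphi,H)\to(L^3\varphi,L^2H)$ and under constant shifts of $\phi$. Taking $L=\epsilon^{-1/2}$, we obtain a solution whose flux class is exactly $\Gamma$, for every sufficiently large radius $L$. The relative corrections (3.6) are $O(L^{-4})$.

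*The anomaly condition.* Let $\nabla^\pm$ be the metric connections with torsion $\pm H$, with signs such that $\nabla^+\varphi=0$. For closed $H$ their curvatures obey $R^-_{MNPQ}=R^+_{PQMN}$, so $\nabla^-$ is a $G_2$ instanton. As for the symmetric five-brane [19], we can identify the gauge connection with $\nabla^-$. The gaugino equation is then satisfied and ${\rm tr}\,R^-\wedge R^--{\rm tr}\,F\wedge F=0$. Hence every solution in Theorem 2 also solves the heterotic $G_2$ system with its $\alpha'$-corrected Bianchi identity.

### 3.3 Asymptotic behaviour

Consider a trajectory of the second type. Its limit satisfies $[{\rm Re}\,\Theta_*]=-\Gamma$ and is therefore an attractor point. For large $z$, eqs. (3.1) and (3.3) give

$$
\ell\simeq\ell_*z,\qquad y\simeq\frac{\ell_*^2z^3}{3\epsilon},\qquad \ell_*^2=\frac{\|\Gamma\|^2}{4V_0},
$$

where $\|\Gamma\|$ is the $L^2$ norm of the harmonic representative at the attractor point. By eq. (3.6), this end of the exact solution is complete, and

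$$
e^{\phi}\simeq\left(\frac{3\epsilon\|\Gamma\|}{2\sqrt{V_0}}\;y\right)^{2/3}. \tag{3.7}
$$

The complex structure approaches the attractor point as $O(y^{-1/3})$, and the relative deviation from the Calabi-Yau wall is $O(y^{-4/3})$.

This differs from ref. [7], where $e^\phi$ was argued to grow linearly and the complex structure to become large. The argument there uses $(e^\phi)''=-\|H\|^2/(2V_0e^{2\phi})$ to exclude $(e^\phi)'\to0$. However, the right-hand side of eq. (3.7) solves this equation with constant $\|H\|=\epsilon\|\Gamma\|$, and its derivative does tend to zero.

## 4 The four-dimensional point of view

Let us relate these results to the effective theory with superpotential $W=\int_XH\wedge\Omega$. For the Calabi-Yau wall, of volume $V=e^{3\phi}V_0$, eq. (2.5) can be written as

$$
{\rm Re}\,W=0,\qquad \phi'=-\frac{{\rm Im}\,W}{2V},\qquad \Xi_+=-H^{(2,1)}-H^{(1,2)} . \tag{4.1}
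$$

The superpotential has constant phase and drives the dilaton and the volume. The complex structure is driven by the $(2,1)$ and $(1,2)$ parts of the flux, which are its F-terms.

Theorem 1 says that, for $\chi(X)\ne0$, dropping the massive modes is not a consistent truncation on these walls unless those F-terms vanish. Theorem 2 says that it is nevertheless a controlled approximation. The error is of second order in the ratio of the flux scale to the Kaluza-Klein scale, and this bound holds uniformly over a distance of order $1/\epsilon$ in Kaluza-Klein units, or over a half-line.

The four-dimensional coupling $e^{2\phi_4}=e^{2\phi}V_0/V=e^{-\phi}$ falls off as $y^{-2/3}$ along a complete end. The 10-dimensional coupling grows there, but a constant shift of $\phi$ makes it small on any prescribed bounded range of $y$.

## 5 Conclusions

We have shown that heterotic domain walls with NS flux exist as exact solutions of the lowest order 10-dimensional equations, for any Calabi-Yau manifold and any flux class, provided the radius is large. They follow the attractor flow. For non-zero Euler number and moving complex structure, their slices necessarily develop torsion, and eq. (3.6) bounds its size.

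Some questions remain. We have not addressed uniqueness, and Theorem 1 does not cover $\chi(X)=0$. Corrections in $\alpha'$ are included only through the standard embedding, so the extension to general stable bundles is open. Finally, our solutions describe the region away from the core of the wall. The dilaton equation makes $e^{-2\phi}$ subharmonic, so by the maximum principle an end on which it tends to zero cannot be closed off smoothly without further sources.

## A Harmonic families of Calabi-Yau structures

Here we prove eq. (3.2). By Yau's theorem and the implicit function theorem, $(J_0,\Omega_0)$ depends smoothly on $x\in\bar I$.

The form $\partial_x\Omega_0$ is closed and of type $(3,0)+(2,1)$. After subtracting the harmonic part, its $(2,1)$ component is $\bar\partial\alpha$ for a $(2,0)$-form $\alpha$. This form is unique and depends smoothly on $x$. Subtracting $d\alpha$ as well leaves an exact $(3,0)$-form, which must vanish. Writing $\alpha=\iota_U\Omega_0$ for a real vector field $U$, we find that $\partial_x\Omega_0-\mathcal L_U\Omega_0$ is harmonic. After pulling back by the flow of $-U$, we may assume that $\partial_x\Omega_0$ itself is harmonic.

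Harmonic three-forms are primitive since $b_1=0$. Differentiating $J_0\wedge\Omega_0=0$ then shows that $\partial_xJ_0$ is of type $(1,1)$. Differentiating the normalisation of $\Omega_0$ shows that its trace is constant. A closed $(1,1)$-form of constant trace is harmonic. As $\partial_xJ_0$ is also exact, it vanishes.

Now $\partial_z\Theta_+$ is harmonic and lies in the class $-\Gamma$, so it equals $-H_z$. Finally, $H_z\wedge\Theta_+$ is a constant multiple of the volume form, and its integral vanishes by eq. (3.1).

## B Hamiltonian form of the equations

### B.1 The functional

Write $H=H_{\rm ref}+d_7B_7$, with $H_{\rm ref}$ closed. Following ref. [12], consider

$$
\mathcal S=\int_Ye^{-2\phi}\Big(H\wedge\psi-\tfrac12\varphi\wedge d_7\varphi\Big), \tag{B.1}
$$

with compactly supported variations. We check that its critical points are the solutions of eq. (2.1). The $G_2$ identities used here and below can be found in ref. [20].

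We have $\delta\psi=*_7\mathcal J\delta\varphi$, where $\mathcal J=\frac43\pi_1+\pi_7-\pi_{27}$. Varying $B_7$, $\varphi$ and $\phi$ gives

$$
d_7(e^{-2\phi}\psi)=0,\qquad *_7\mathcal JH=d_7\varphi-d_7\phi\wedge\varphi,\qquad H\wedge\psi=\tfrac12\varphi\wedge d_7\varphi .
$$

The singlet part of the second equation is $\frac43H\wedge\psi=\varphi\wedge d_7\varphi$. Combined with the third, it says that both sides vanish. The first equation then gives $d_7\varphi=\frac32d_7\phi\wedge\varphi+*_7\tau_3$, with $\tau_3$ in the $\mathbf{27}$. The rest of the second equation becomes

$$
*_7\pi_7H=\tfrac12d_7\phi\wedge\varphi,\qquad \pi_{27}H=-\tau_3 ,
$$

which is the second equation (2.1). These steps are reversible. They are also linear in $H$, $d_7\phi$ and the torsion, so they apply to the linearised equations around a torsion-free structure. We note the consequence

$$
H\wedge\varphi=-2*_7d_7\phi . \tag{B.2}
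$$

### B.2 Evolution and constraints

Write $B_7=B+dt\wedge\varsigma$ and $H_{\rm ref}=h_{\rm ref}+dt\wedge S_{\rm ref}$. We group the fields as

$$
a=(B,\sigma,\rho),\qquad \sigma=\tfrac12e^{-2\phi}J^2,\qquad \rho=e^{-\phi}\Omega_-,\qquad b=(N,v,\varsigma).
$$

The forms $\sigma$ and $\rho$ determine $e^{-\phi}J$ and $e^{-\phi}\Omega$ [13], and the ratio of the associated volume forms determines $\phi$. The only relation between them is $J\wedge\rho=0$.

Inserting eq. (2.3) and integrating by parts on $X$ gives

$$
\mathcal S=\int dt\left[\int_X\Big((\dot B+S_{\rm ref})\wedge\sigma+\tfrac12\rho\wedge\dot\rho\Big)-\langle b,c(a)\rangle\right], \tag{B.3}
$$

where $h=h_{\rm ref}+dB$ and

$$
\langle b,c(a)\rangle=\int_X\Big[h\wedge(Ne^{-2\phi}\Omega_++\iota_v\sigma)+(Ne^{-\phi}J+\iota_v\rho)\wedge d\rho+\varsigma\wedge d\sigma\Big]. \tag{B.4}
$$

This expression is linear in $b$ and defines the constraints $c(a)$, which contain no $t$-derivatives.

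The kinetic term defines the two-form

$$
\varpi(\delta_1a,\delta_2a)=\int_X\big(\delta_1B\wedge\delta_2\sigma-\delta_2B\wedge\delta_1\sigma-\delta_1\rho\wedge\delta_2\rho\big).
$$

It is non-degenerate pointwise. Indeed, pairing a null vector with arbitrary variations of $B$ gives $\delta\sigma=0$, so that its $\delta\rho$ is primitive. Pairing with primitive variations of $\rho$ then gives $\delta\rho=0$. Since every variation of $\sigma$ can be completed to a tangent vector, $\delta B=0$ as well.

We can therefore define $\mathcal V(a,b)$ by $\varpi(\mathcal V,\delta a)=\langle b,\delta c\rangle$. It is a first order differential expression on $X$, linear in $b$ and affine in $h$. Eqs. (2.1) become

$$
E:=\dot a+(S_{\rm ref},0,0)-\mathcal V(a,b)=0,\qquad c(a)=0 . \tag{B.5}
$$

### B.3 The Noether identity

For a vector field $\mathsf v=f\partial_t+v$ and a one-form $\varsigma$ along $X$, write $\xi=(f,v,\varsigma)$. The functional is invariant under

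$$
\delta_\xi\varphi=\mathcal L_{\mathsf v}\varphi,\qquad \delta_\xi\phi=\mathsf v(\phi),\qquad \delta_\xi B_7=\iota_{\mathsf v}H+d_7\varsigma . \tag{B.6}
$$

The components of $a$ are the restrictions of $B_7$, $e^{-2\phi}\psi$ and $e^{-\phi}\varphi$ to the slices. Hence $\delta_\xi a$ contains no $t$-derivative of $\xi$. Multiplying $\xi$ by an arbitrary test function of $t$, we conclude that

$$
c(a)=0\ \text{ for all }t\quad\Longrightarrow\quad \varpi(\delta_\xi a,E)=0\ \text{ for all }t\text{ and }\xi . \tag{B.7}
$$

## C Linearised equations on a Calabi-Yau cylinder

Fix $x\in\bar I$ and consider the product $\mathbb R\times X$ with structure $(J_0,\Omega_0(x))$, $H=0$, $\phi=0$ and $b=b_0:=(1,0,0)$. Denote the variations of $a$ and $b$ by $\eta$ and $\nu$. The linearisation of eq. (B.5) has the form

$$
\dot\eta+A\eta-K\nu=0,\qquad \mathcal C\eta=0 . \tag{C.1}
$$

The field $\eta$ is a section of a parallel subbundle of $\Lambda^2\oplus\Lambda^4\oplus\Lambda^3$. By polar decomposition, we can choose a parallel metric on this bundle, smoothly in $x$, such that $\varpi(\eta_1,\eta_2)=\langle\mathbb I\eta_1,\eta_2\rangle$ with $\mathbb I^2=-1$. The definition of $\mathcal V$ gives $\mathcal C^*=\mathbb IK$.

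The operators $A$, $K$ and $\mathcal C$ are sums of terms in which $d$ is composed with parallel bundle maps. Such maps commute with the Hodge Laplacian $\Delta$ [21, section 3.5]. Hence all three operators commute with $\Delta$, annihilate harmonic sections, and have images orthogonal to the harmonic sections.

### C.1 Decomposition of the fields

A gauge transformation (B.6) solves eq. (C.1), and has $\nu=\dot\xi$ up to terms without $t$-derivatives. Since $\xi$ and $\dot\xi$ are independent at any given $t$, it follows that

$$
K\xi=\delta_\xi a=\big(d\varsigma,\ d(f\Omega_{0+}+\iota_v\sigma),\ d(fJ_0+\iota_v\rho)\big), \tag{C.2}
$$

that $\mathcal CK=0$, and that $A$ preserves ${\rm im}\,K$. As $A$ is Hamiltonian, it also preserves the symplectic complement of ${\rm im}\,K$, which is $\ker\mathcal C$.

The variation $K\xi$ changes the metric on $X$ by $\mathcal L_vg_0$. So $K\xi=0$ implies $v=0$, and then $df\wedge J_0=0$ and $d\varsigma=0$. The same argument for symbols shows that $\xi\mapsto(K\xi,d^*\varsigma)$ has injective symbol. Let $\Pi$ be the projection onto constant $f$, and let $dd^*$ act on $\varsigma$. Since $b_1=0$, the operator

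$$
\square=K^*K+dd^*+\Pi
$$

is elliptic and invertible. We obtain an orthogonal decomposition of the fields $\eta$ into

$$
\mathcal G\oplus\mathcal N\oplus\mathcal M\oplus\mathcal H_0,\qquad \mathcal G={\rm im}\,K,\qquad \mathcal N=\mathbb I\mathcal G=(\ker\mathcal C)^\perp . \tag{C.3}
$$

Here $\mathcal H_0$ consists of the harmonic sections, and $\mathcal M$, the space of physical massive modes, is the remainder.

Define the operators

$$
K^+=\square^{-1}K^*,\qquad \mathcal C^+=\mathbb IK\square^{-1},
$$

which gain one derivative. Then $KK^+=P_{\mathcal G}$ is the projection onto $\mathcal G$. Moreover, $\mathcal C^+$ maps into $\mathcal N$. It is a right inverse of $\mathcal C$ on those sources whose lapse component integrates to zero and whose five-form component is exact.

The dimension of $\mathcal H_0$ is fixed by the Hodge numbers. Therefore $K^+$, $\mathcal C^+$ and the projections $P_{\mathcal G},P_{\mathcal N},P_{\mathcal M},P_0$ depend smoothly on $x$, as operators between Sobolev spaces. They all commute with $\Delta$.

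### C.2 The massive modes

**Lemma.** *On $\mathcal M$, the operator $A_{\mathcal M}=P_{\mathcal M}A$ satisfies $A_{\mathcal M}^2=\Delta$.*

*Proof.* We first show that the seven-dimensional Laplacian of any linearised solution $(\delta\varphi,\delta\phi,\delta B_7)=(\alpha,q,\mathsf b)$ is pure gauge. In this part of the proof, all operators are seven-dimensional. Eqs. (2.1) and (B.2) linearise to

$$
d^*(\mathcal J\alpha-2q\varphi)=0,\qquad d(\alpha-2q\varphi)=-*d\mathsf b,\qquad d\mathsf b\wedge\varphi=-2*dq .
$$

The third equation gives $\Delta_7q=0$. The second gives $d^*d\mathsf b=0$ and $d^*d(\alpha-2q\varphi)=0$. Hence $\Delta_7\mathsf b=dd^*\mathsf b$ is exact. Using the first equation, we also have

$$
\Delta_7\alpha=dd^*(\alpha-2q\varphi)=dd^*(\alpha+\mathcal J\alpha-4q\varphi).
$$

The last bracket has no component in the $\mathbf{27}$. It can be written as $q_1\varphi+*(\tau\wedge\varphi)$, for a function $q_1$ and a one-form $\tau$. Now $d^*(q_1\varphi)$ lies in $\Lambda^2_7$, while $d^**(\tau\wedge\varphi)$ equals $3\pi_7d\tau-d\tau$ up to a sign. As $d\tau$ is closed, $\Delta_7\alpha$ is the exterior derivative of a section of $\Lambda^2_7$. Thus $\Delta_7\alpha=d\iota_{\mathsf v}\varphi=\mathcal L_{\mathsf v}\varphi$ for some vector field $\mathsf v$, as claimed. In particular, every solution of eq. (C.1) satisfies

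$$
(-\partial_t^2+\Delta)\eta\in\mathcal G . \tag{C.4}
$$

Now let $\eta(0)$ lie in one of the finite-dimensional eigenspaces of $\Delta$ in $\mathcal M$, and set $\eta(t)=e^{-tA_{\mathcal M}}\eta(0)$. Then $\dot\eta+A\eta$ lies in $\ker\mathcal C$ and has no component in $\mathcal M\oplus\mathcal H_0$. It therefore equals $K\nu$ for some $\nu$, and $(\eta,\nu)$ solves eq. (C.1). The left-hand side of eq. (C.4) lies in $\mathcal M$ as well as in $\mathcal G$, so it vanishes. This gives $A_{\mathcal M}^2\eta(0)=\Delta\eta(0)$. ∎

## D Proof of the existence theorem

Throughout this appendix, $C$ denotes constants which are independent of $\epsilon$.

### D.1 Rescaled equations

Define $r$ by $\partial_r=\ell\,\partial_z$, so that $\partial_t=\kappa\,\partial_r$. The vector field $\partial_r$, the function $\partial_r\ln\ell$ and the forms $H_z$ and $\beta$ are smooth on $\bar I$ and independent of $\epsilon$.

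For a trajectory of the second type, this follows because $x\ell$ is smooth and positive and $\partial_r=-x(x\ell)\partial_x$. In this case, $r\to\infty$ and $\partial_r\ln\ell\to\ell_*>0$ as $x\to0$. Also, $\beta$ vanishes at $x=0$, so that $\ell\beta$ is smooth. For either type, $\kappa\le C\epsilon$, and each $t$-derivative of $x$ or $\ln\ell$ produces a factor of $\kappa$.

For constant $\ell$, the scaling

$$
(B,\sigma,\rho;\,N,v,\varsigma;\,H)\to(\ell^2B,\sigma,\ell\rho;\,\ell N,v,\ell^2\varsigma;\,\ell^2H)
$$

multiplies both $\varpi$ and $\langle b,c\rangle$ by $\ell^2$. We take $H_{\rm ref}=H_\epsilon$ and remove these powers of $\ell(t)$ from the fields, keeping the same symbols. Eq. (B.5) becomes

$$
\dot a+\kappa(\partial_r\ln\ell)(2B,0,\rho)+\kappa^2(\beta,0,0)=\mathcal V(a,b),\qquad c(a)=0, \tag{D.1}
$$

with $h=\kappa H_z+dB$.

The Calabi-Yau wall is now $a_0=(0,\frac12J_0^2,\Omega_{0-})$ and $b=b_0$. It satisfies eq. (D.1) without the term $\kappa^2\beta$, since omitting this term amounts to setting $H=\epsilon H_z$. In particular,

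$$
\mathcal V(a_0,b_0)=\kappa\zeta,\qquad \zeta=(0,0,\partial_z\Theta_-)\in\mathcal H_0 . \tag{D.2}
$$

The section $\zeta$ is smooth and non-zero for all $x\in\bar I$. Indeed, $\partial_z\Theta$ is of type $(3,0)+(2,1)$ and has real part $-H_z\ne0$.

We parametrise $a$ near $a_0(x)$ by a tangent vector $\eta$, using a pointwise chart which is smooth in $x$, linear in $B$ and has unit derivative at $\eta=0$. We identify the bundles for different $x$ smoothly, and set $b=b_0+\nu$ and $u=(\eta,\nu)$. In this chart the equations read

$$
E(u)=\dot\eta+\kappa^2\beta+E_0(x;u)+\kappa E_1(x;u)=0,\qquad c(\eta)=c_0(x;\eta)+\kappa c_1(x;\eta)=0 . \tag{D.3}
$$

The $E_i$ and $c_i$ are smooth functions of $x$, the fields and their first derivatives along $X$. They are independent of $\epsilon$ and vanish at $u=0$. The linear parts of $E_0$ and $c_0$ are $A\eta-K\nu$ and $\mathcal C\eta$. We denote those of $E_1$ and $c_1$ by $A_1u$ and $\mathcal C_1\eta$.

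For a source $G$ of the constraints, let $\bar G=\langle b_0,G\rangle$ be the integral of its lapse component. Eq. (D.2) and the definition of $\mathcal V$ give

$$
\overline{(\mathcal C+\kappa\mathcal C_1)\eta}=\kappa\,\langle\mathbb I\zeta,\eta\rangle . \tag{D.4}
$$

Let $Q_0$ project onto the orthogonal complement of $\mathbb I\zeta$ in $\mathcal H_0$, and let $Q=P_{\mathcal G}+P_{\mathcal M}+Q_0$. All these operators are evaluated at $x(t)$. We first solve the relaxed system

$$
QE(u)=0,\qquad c(\eta)=0 . \tag{D.5}
$$

Its linear part is

$$
\mathcal Du=\Big(Q(\dot\eta+A\eta-K\nu+\kappa A_1u),\ (\mathcal C+\kappa\mathcal C_1)\eta\Big).
$$

### D.2 Function spaces

Let $T$ be the range of $t$, which has length at least one for small $\epsilon$. We use the weight $w=\ell^{-p}$, where $p\in(4,5)$ will be fixed below. With $H^m(X)$ denoting Sobolev spaces, and using bounded Hölder functions of $t$, define

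$$
\mathcal Z^m=\{F:\ F/w\in C^{k+1,1/2}(T,H^m(X))\},\qquad 
\mathcal W^m=\{\eta\in\mathcal Z^{m+1}:\ \dot\eta\in\mathcal Z^m\},
$$

with their natural norms.

Set $n=k+5$. The unknown $u$ lies in $\mathcal W^n\times\mathcal Z^{n+1}$. The target space consists of the pairs $(F,G)\in\mathcal Z^n\times\mathcal W^{n-1}$ for which $QF=F$ and the five-form component of $G$ is exact. The left-hand side of eq. (D.5) has these properties, its five-form component being $d\sigma$. We give the target space the norm

$$
\|(F,G)\|_*=\|F\|+\|G\|+\|\kappa^{-1}P_0F\|+\|\kappa^{-1}\bar G\| , \tag{D.6}
$$

where $\bar G$ is measured with the same weight and number of $t$-derivatives as $G$.

In the next subsection, a term is called $O(\kappa)$ if, after division by $\kappa$, its norm is at most $C\|(F,G)\|_*$. For example, $P_0F$ and $\bar G$ are $O(\kappa)$.

### D.3 A uniformly bounded right inverse

Given $(F,G)$, we construct $\eta=\eta_1+\eta_2+\eta_0$ and $\nu$ in four steps.

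*Constraints.* Set

$$
\eta_1=\mathcal C^+(G-\bar G\,\mathbf 1)\in\mathcal N ,
$$

where $\mathbf 1$ is the source with lapse component $J_0^3/6V_0$ and no other components. This is bounded in $\mathcal W^n$. Since $Q\eta_1=0$, we have $Q\dot\eta_1=-\dot Q\eta_1=O(\kappa)$.

*Massive modes.* We use the following case of maximal Hölder regularity [22, section 4.4]. Let $\Lambda$ be a self-adjoint operator on a Hilbert space $\mathsf H$, with domain $\mathsf D$ and a positive lower bound. Then $\Lambda\pm\partial_t$ are isomorphisms

$$
C^{j,1/2}(\mathbb R,\mathsf D)\cap C^{j+1,1/2}(\mathbb R,\mathsf H)\to C^{j,1/2}(\mathbb R,\mathsf H).
$$

For fixed $x$, apply this to $\Lambda=(\Delta+P_0)^{1/2}$ on the Sobolev spaces. It follows that

$$
-\partial_t^2+\Delta+P_0=(\Lambda+\partial_t)(\Lambda-\partial_t)
$$

is an isomorphism from $\{\eta\in\mathcal W^{n+1}:\dot\eta\in\mathcal W^n\}$ onto $\mathcal Z^n$, for the unweighted spaces on the whole line. This operator depends smoothly on $x$, and so does its inverse. Therefore

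$$
R_x=(-\partial_t+A_{\mathcal M})(-\partial_t^2+\Delta+P_0)^{-1}P_{\mathcal M}
$$

is a smooth family of bounded operators from unweighted $\mathcal Z^n$ to unweighted $\mathcal W^n$, with values in $\mathcal M$. By the lemma, $(\partial_t+A_{\mathcal M})R_x=P_{\mathcal M}$.

Extend $(F-A\eta_1)/w$ from $T$ to a function $\tilde F$ on $\mathbb R$, using a linear extension operator with norm independent of $T$. Set

$$
\eta_2(t)=w(t)\,(R_x\tilde F)(t)\big|_{x=x(t)} .
$$

This is bounded in $\mathcal W^n$, because the $x$-derivatives of $R_x$ and the $t$-derivatives of $x$ are bounded. The terms in $\dot\eta_2$ where the derivative acts on $w$ or on $x$ are $O(\kappa)$. Hence

$$
\dot\eta_2+P_{\mathcal M}A(\eta_1+\eta_2)=P_{\mathcal M}F+O(\kappa).
$$

*Gauge modes.* Set $\nu=K^+\big(A(\eta_1+\eta_2)-F\big)$, which is bounded in $\mathcal Z^{n+1}$. Using $P_0A=0$ and $\mathcal C\eta_2=0$, the three steps together give

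$$
\mathcal D(\eta_1+\eta_2,\nu)-(F,G)=:(F_1,G_1)=O(\kappa). \tag{D.7}
$$

*Massless modes.* We choose $\eta_0=\theta\,\mathbb I\zeta+\eta_\perp$, with $\eta_\perp\in{\rm im}\,Q_0$, so as to cancel $\bar G_1$ and $P_0F_1$ exactly. By eq. (D.4), the first requirement is algebraic:

$$
\theta=-\frac{\bar G_1}{\kappa\,\|\zeta\|_{L^2}^2}.
$$

Thus $\theta\,\mathbb I\zeta$ is bounded in $\mathcal W^n$.

The second requirement is $Q_0\big(\dot\eta_0+\kappa A_1(\eta_0,0)\big)=-P_0F_1$. The derivative $\dot\theta$ drops out of this equation. In a smooth frame for ${\rm im}\,Q_0$ over $\bar I$, and after division by $\kappa$, it is a finite system

$$
\partial_r\eta_\perp+M(x)\,\eta_\perp=F_2,\qquad \|F_2\|\le C\|(F,G)\|_* . \tag{D.8}
$$

The matrix $M$ is smooth on $\bar I$ and independent of $\epsilon$ and $p$.

For a trajectory of the first type, $r$ ranges over a fixed compact interval. Integrating from one end gives a bounded solution operator, for any $p$.

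For the second type, $\eta_\perp/w$ satisfies an equation of the same form with matrix $M-p\,\partial_r\ln\ell$. As $r\to\infty$, this matrix tends to $M(0)-p\ell_*$. We fix $p\in(4,5)$ such that the limit has no eigenvalue with zero real part, which excludes only finitely many values. The limiting equation has a bounded solution operator on bounded functions, obtained by integrating decaying modes forwards and growing modes backwards from infinity. By a Neumann series, the same holds for the actual equation on some half-line $r\ge r_1$. We continue the solution backwards over the remaining compact interval.

In both cases $|\eta_\perp|\le Cw\|(F,G)\|_*$, and the bounds on $t$-derivatives follow from eq. (D.8).

The other components of $\mathcal D(\eta_0,0)$ are $O(\kappa)$. This is because $A\eta_0=0$, $\mathcal C\eta_0=0$ and

$$
(Q-Q_0)\dot\eta_0=-(\dot Q-\dot Q_0)\eta_0 .
$$

Altogether, we have constructed a linear map $(F,G)\mapsto u$ with $\|u\|\le C\|(F,G)\|_*$. The error $\mathcal Du-(F,G)$ is $O(\kappa)$, and the last two terms in its norm (D.6) vanish. Its norm is therefore at most $C\epsilon\|(F,G)\|_*$. For small $\epsilon$, a Neumann series gives an exact right inverse $\mathcal D^+$, with norm bounded independently of $\epsilon$.

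### D.4 The non-linear problem

Write eq. (D.5) as

$$
\mathcal Du+(\kappa^2Q\beta,0)+\mathcal R(u)=0 ,
$$

where $\mathcal R$ is at least quadratic.

Since $\beta$ is co-exact, $P_0\beta=0$. Further, $\kappa^2\beta/w=\epsilon^2\ell^{p-4}\beta$, and $\ell^{p-4}\beta$ is bounded along with its derivatives because $p<5$. Hence

$$
\|(\kappa^2Q\beta,0)\|_*\le C\epsilon^2 .
$$

The spaces $C^{k+1,1/2}(T,H^m)$ with $m>3$ are Banach algebras on which smooth functions act smoothly, with constants independent of $T$. This gives the usual quadratic estimate for the evolution part of $\mathcal R$ in $\mathcal Z^n$. The constraints depend on $\eta$ but not on $\nu$ or $\dot\eta$. The chain rule therefore gives the same estimate for their part of $\mathcal R$ in $\mathcal W^{n-1}$. A quadratic term carries a spare factor of $w$, and $w/\kappa=\ell^{2-p}/\epsilon\le C/\epsilon$. It follows that, for small $u$ and $\tilde u$,

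$$
\|\mathcal R(u)-\mathcal R(\tilde u)\|_*\le\frac C\epsilon\,\big(\|u\|+\|\tilde u\|\big)\,\|u-\tilde u\| .
$$

Consider the map

$$
u\mapsto-\mathcal D^+\big[(\kappa^2Q\beta,0)+\mathcal R(u)\big].
$$

For a sufficiently large constant $C_1$ and small $\epsilon$, it preserves the ball of radius $C_1\epsilon^2$ and has Lipschitz constant $O(\epsilon)$ there. Its fixed point solves eq. (D.5).

By Sobolev embedding, $u$ and its derivatives up to order $k+1$ are bounded pointwise by $C\epsilon^2\ell^{-p}\le C\kappa^2$. Undoing the rescaling gives the estimate (3.6). The flux $H=H_\epsilon+d_7B_7$ is closed and lies in the class $\epsilon\Gamma$ by construction.

### D.5 The remaining equations

It remains to show that $E(u)=0$. Fix $t$. Since $QE=0$, we can write

$$
E=\mathbb I(K\xi+s\,\zeta),\qquad \|\xi\|_{H^1}+|s|\le C\|E\|_{L^2},
$$

for a gauge parameter $\xi$ and a number $s$. The constraints hold for all $t$, so the identity (B.7) applies. We evaluate it in the rescaled variables at time $t$, for the parameter

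$$
\hat\xi=\xi+s\,\kappa^{-1}\partial_t .
$$

At this time the rescaled fields, their first derivatives and the flux differ from those of the product cylinder by at most $C\kappa$. Therefore

$$
\|\delta_\xi a-K\xi\|_{L^2}\le C\kappa\,\|\xi\|_{H^1}.
$$

For the parameter $\partial_t$, the variation (B.6) of the original fields is $(S,\dot\sigma,\dot\rho)$. By eq. (3.5) and the bound on $u$, its rescaled version differs from $\kappa\zeta$ by at most $C\kappa^2$. Combining the two estimates, $\delta_{\hat\xi}a$ differs from $K\xi+s\zeta=\mathbb I^{-1}E$ by at most $C\kappa\|E\|_{L^2}$ in $L^2$.

In our chart, the symplectic form at $a$ differs pointwise from the one at $a_0$ by at most $C\kappa^2$. Hence

$$
0=\varpi(\delta_{\hat\xi}a,E)\ge(1-C\kappa)\,\|E\|_{L^2}^2 .
$$

For small $\epsilon$ this forces $E=0$. All of eqs. (B.5) are satisfied, and Theorem 2 follows. ∎
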